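\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Sharpness of the spectral lower bound\\ for the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $v_\Omega$ and $\lambda(\Omega)$ be the torsion function and the first Dirichlet eigenvalue of a bounded domain $\Omega\subset\R^m$, $m\ge2$. A theorem of van den Berg states that the constant $1$ in the inequality $\|v_\Omega\|_{\Leb^\infty(\Omega)}\lambda(\Omega)\ge1$ is best possible. We give a short proof which uses only the maximum principle and one test function. The domain is the intersection of a cube of side $N$ with a superlevel set of an explicit periodic function. For this domain the product equals $1+O(N^{-1})$.
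\end{abstract}

\noindent{\it AMS} 2020 {\it subject classifications.} 35P15; 35J25; 49Q10.

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^m$ be non-empty, open and bounded. Its torsion function $v_\Omega$ is the element of $H_0^1(\Omega)$ which satisfies $-\Delta v_\Omega=1$. Equivalently, $v_\Omega(x)$ is the mean exit time from $\Omega$ of Brownian motion with generator $\Delta$ started at $x$. The first Dirichlet eigenvalue of $\Omega$ is
\begin{equation}\label{e1}
\lambda(\Omega)=\min_{\varphi\in H_0^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|D\varphi|^2}{\int_\Omega\varphi^2}.
\end{equation}
The two are related by the inequality (see, for example, \cite{vdB}, \cite{HLP})
\begin{equation*}
\|v_\Omega\|_{\Leb^\infty(\Omega)}\lambda(\Omega)\ge1.
\end{equation*}
The purpose of this note is to give a simple proof of its sharpness, which is due to van den Berg \cite[Theorem 1]{vdB}.

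\begin{theorem}\label{the1}
Let $m\ge2$ and $\epsilon>0$. Then some open, bounded, connected set $\Omega_\epsilon\subset\R^m$ satisfies
\begin{equation}\label{e2}
\|v_{\Omega_\epsilon}\|_{\Leb^\infty(\Omega_\epsilon)}\lambda(\Omega_\epsilon)<1+\epsilon.
\end{equation}
\end{theorem}

In \cite{vdB} a cube is divided into $N^m$ cells, and a small ball is removed from each. The torsion function is estimated through the heat kernel of a mixed Dirichlet--Neumann problem in one cell, with the help of eigenfunction and capacity bounds from \cite{vdBFNT}. Henrot, Lucardesi and Philippin \cite[Section 3.3]{HLP} gave another proof. It combines the homogenisation theorem of Cioranescu and Murat \cite{CM} with convergence theorems for the eigenvalues and for the maxima of the torsion functions.

Both proofs choose the holes first, and then have to analyse an unknown function. We reverse the order, in the spirit of Saint-Venant's inverse method. We write down a periodic function $G\le0$ which satisfies $-\Delta G=1$ wherever it is finite, and remove from $(0,N)^m$ the set where $G\le-N$. On the remaining set $U_N$, the function $N+G$ is a positive solution of the torsion equation. It is at most $N$, and since $G$ does not depend on $N$, it is close to $N$ in relative terms at most points. This gives both of the required estimates, and neither the shape nor the capacity of the holes has to be known. All dimensions are treated at once.

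The construction also gives an explicit domain and an explicit bound. The following is not needed for Theorem \ref{the1}.

\begin{theorem}\label{the2}
For all integers $m,N\ge2$, the set $U_N$ defined in \eqref{e5} below is connected, and
\begin{equation}\label{e3}
\|v_{U_N}\|_{\Leb^\infty(U_N)}\lambda(U_N)\le\frac{N(N+m\pi^2)}{(N-1)^2}.
\end{equation}
\end{theorem}
\noindent The right-hand side is $1+O(N^{-1})$. The bound obtained in \cite{vdB} for spherical holes, with the same number of cells, is $1+O(N^{-1/3})$.

We retain two ideas from \cite{vdB}, \cite{vdBFNT}: the periodic perforation of a cube, and the use of a periodic function times a cut-off as a test function. Up to sign, translation and an additive constant, $G$ is the Green function of the square two-dimensional torus. Its expression by a theta function is classical (see \cite{LW}), and periodic Green functions have been used in asymptotic expansions of the first eigenvalue for lattices of small traps \cite{PIW}. The identity in \eqref{e8} is the usual ground state substitution; see \cite{ADFJM} for its use with the torsion function.

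Section \ref{sec2} contains the proof of Theorem \ref{the1}, and Section \ref{sec3} that of Theorem \ref{the2}.

We shall use two standard facts, neither of which requires any regularity of $\partial\Omega$. First, a Lipschitz function on $\overline\Omega$ which vanishes on $\partial\Omega$ belongs to $H_0^1(\Omega)$. The second is the weak maximum principle: if $w\in H^1(\Omega)$, $w\ge0$ and $-\Delta w=1$, then $v_\Omega\le w$. (Test $\Delta(v_\Omega-w)=0$ with $(v_\Omega-w)_+\in H_0^1(\Omega)$.)

\section{Proof of Theorem \ref{the1}}\label{sec2}

Consider the entire function $\theta(z)=\sum_{k\in\Z}e^{-\pi k^2+2\pi kz}$, and for $x\in\R^m$ put
\begin{equation}\label{e4}
F(x)=e^{-\pi x_1^2}\,|\theta(x_1+ix_2)|=\bigg|\sum_{k\in\Z}e^{-\pi(x_1-k)^2}e^{2\pi ikx_2}\bigg|.
\end{equation}
Replacing $x_1$ by $x_1+1$ multiplies the last sum by $e^{2\pi ix_2}$, and replacing $x_2$ by $x_2+1$ leaves it unchanged. So $F$ is $\Z^m$-periodic. Being the modulus of a smooth function, it is therefore also Lipschitz. Let
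\begin{equation*}
G=\frac1{2\pi}\log\frac{F}{\max F}\in[-\infty,0].
\end{equation*}
Since $\theta(0)>0$, the zeros of $\theta$ are isolated, and $\log|\theta|$ is harmonic away from them. Hence $G$ is finite almost everywhere, and $-\Delta G=\Delta(x_1^2/2)=1$ wherever $G$ is finite.

For an integer $N\ge2$ we define
\begin{equation}\label{e5}
w=(N+G)_+,\qquad U_N=\{x\in(0,N)^m:w(x)>0\}.
\end{equation}
The function $w$ is periodic, and $0\le w\le N$. It is Lipschitz, because $2\pi w=\log\max\{1,cF\}$ for a constant $c>0$. The set $U_N$ is non-empty, open and bounded, and $-\Delta w=1$ in $U_N$. The maximum principle gives
\begin{equation}\label{e6}
0\le v_{U_N}\le w\le N.
\end{equation}
It remains to bound the eigenvalue. We write $Q=(0,1)^m$.

\begin{lemma}\label{lem1}
For every integer $N\ge2$,
\begin{equation}\label{e7}
\lambda(U_N)\le\frac{N+m\pi^2}{\int_Qw^2}.
\end{equation}
\end{lemma}

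\begin{proof}
Let $\eta(x)=\prod_{j=1}^m(2/N)^{1/2}\sin(\pi x_j/N)$, so that
\begin{equation*}
\int_{(0,N)^m}\eta^2=1,\qquad\int_{(0,N)^m}|D\eta|^2=\frac{m\pi^2}{N^2}.
\end{equation*}
Both $\eta w$ and $\eta^2w$ are Lipschitz and vanish on $\partial U_N$, so they lie in $H_0^1(U_N)$. Testing $-\Delta w=1$ with $\eta^2w$, and using $0\le w\le N$, we find that
\begin{align}\label{e8}
\int_{U_N}|D(\eta w)|^2&=\int_{U_N}\big(Dw\cdot D(\eta^2w)+w^2|D\eta|^2\big)\nonumber\\
&=\int_{U_N}\big(\eta^2w+w^2|D\eta|^2\big)\le N+m\pi^2.
\end{align}
Next, $\sum_{k=0}^{N-1}\sin^2(\pi(s+k)/N)=N/2$ for all $s\in\R$, because the $N$th roots of unity sum to zero. Splitting $(0,N)^m$ into unit cubes, and using the periodicity of $w$, we obtain
\begin{equation*}
\int_{U_N}(\eta w)^2=\int_Qw(x)^2\sum_{k\in\{0,\dots,N-1\}^m}\eta(x+k)^2\,dx=\int_Qw^2.
\end{equation*}
Now take $\varphi=\eta w$ in \eqref{e1}.
\end{proof}

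\begin{proof}[Proof of Theorem \ref{the1}]
By \eqref{e6} and \eqref{e7},
\begin{equation*}
\|v_{U_N}\|_{\Leb^\infty(U_N)}\lambda(U_N)\le\frac{1+m\pi^2/N}{\int_Q(1+G/N)_+^2}.
\end{equation*}
As $G$ is finite almost everywhere, the denominator tends to $1$ as $N\to\infty$, by monotone convergence. Fix $N$ so large that the right-hand side is less than $1+\epsilon$. Let $\Omega_\epsilon$ be a component of $U_N$ on which a first Dirichlet eigenfunction of $U_N$ does not vanish identically. Then $\lambda(\Omega_\epsilon)=\lambda(U_N)$, and $v_{\Omega_\epsilon}$ is the restriction of $v_{U_N}$ to $\Omega_\epsilon$. This proves \eqref{e2}.
\end{proof}

\section{Proof of Theorem \ref{the2}}\label{sec3}

Since $F$, $G$ and $w$ depend only on $(x_1,x_2)$, we regard them in this section as functions on $\R^2$. Comparing the sum in \eqref{e4} with an integral gives
\begin{equation*}
\max F\le1+\int_\R e^{-\pi s^2}\,ds=2.
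\end{equation*}
Let $B$ be the unit disc centred at $0$. As $\log|\theta|$ is subharmonic, $\int_B\log|\theta|\ge\pi\log\theta(0)\ge0$. Since $G\le0$, and $B$ contains the period cell $(-\frac12,\frac12)^2$, it follows that
\begin{equation*}
\int_{(0,1)^2}G\ge\int_BG\ge-\int_B\Big(\frac{\log2}{2\pi}+\frac{x_1^2}{2}\Big)dx=-\frac{\log2}{2}-\frac\pi8>-1.
\end{equation*}
Thus $\int_Qw\ge N-1$, and $\int_Qw^2\ge(N-1)^2$ by the Cauchy--Schwarz inequality. With \eqref{e6} and \eqref{e7} this yields \eqref{e3}.

To prove connectedness we may assume that $m=2$, because in higher dimensions $U_N$ is the product of the planar set with $(0,N)^{m-2}$. Let $\Gamma=(\R\times\Z)\cup(\Z\times\R)$. By \eqref{e4},
\begin{equation*}
F\ge e^{-\pi/4}\ \text{ on }\R\times\Z,\qquad F\ge1-2\sum_{k\ge1}e^{-\pi k^2}>\frac12\ \text{ on }\Z\times\R.
\end{equation*}
Both bounds exceed $2e^{-2\pi N}$, so $w>0$ on $\Gamma$. By continuity and periodicity there is $\rho>0$ such that $U_N$ contains
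\begin{equation*}
S=\{x\in(0,N)^2:\operatorname{dist}(x,\Gamma)<\rho\}.
\end{equation*}
The set $S$ is connected: it is a union of horizontal and vertical strips, and each horizontal strip meets each vertical one.

Jacobi's triple product identity (see \cite[Chapter 10]{SS}) states that for $0<q<1$ and $\zeta\in\mathbb{C}\setminus\{0\}$,
\begin{equation*}
\sum_{k\in\Z}q^{k^2}\zeta^k=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1}\zeta)(1+q^{2n-1}\zeta^{-1}).
\end{equation*}
For $q=e^{-\pi}$ and $\zeta=e^{2\pi(x_1+ix_2)}$ the left-hand side is $\theta(x_1+ix_2)$. For $r>0$ we have $|1+re^{\pm2\pi ix_2}|^2=1+r^2+2r\cos(2\pi x_2)$. Hence, for fixed $x_1$, both $F$ and $w$ are non-decreasing functions of $\cos(2\pi x_2)$. Now start at any point of $U_N$, and move vertically towards a nearest line of $\R\times\Z$. Along the way $w$ does not decrease, so we reach $S$ without leaving $U_N$. Therefore $U_N$ is connected.\hfill$\square$

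\end{document}
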